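\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Growth of Weyl solutions and a.c. spectrum]{Growth of Weyl solutions and a.c. spectrum for operator-valued potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Denisov's theorem that a half-line Schr\"odinger operator has a.c. spectrum on all of $\R^+$ if its operator-valued potential is $O(r^{-\gamma})$, $\gamma>\frac23$. The same argument bounds the entropy of a spectral measure whenever the norm of the potential has a nonincreasing majorant in $L^{3/2}$.
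\end{abstract}

\section{Introduction and the main result}

This note concerns the stability of the absolutely continuous spectrum under slowly decaying perturbations. For scalar potentials on the half-line, the basic result is due to Deift and Killip \cite{dk}:

{\it A real potential in $L^2(\R^+)$ leaves the a.c. spectrum of $-\partial^2_{rr}$ equal to $[0,\infty)$.}

No exponent larger than $2$ will do \cite{kls}. The proof in \cite{dk} rests on a trace formula, which is not available when the potential takes values in bounded operators and only its norm is controlled. For such potentials, Denisov \cite{den} established a.c. spectrum under a power decay assumption. Our purpose is to prove his theorem in a simpler way. \smallskip

Let $\cH:=L^2(\R^+;\ell^2(\mathbb N))$, and let $\cH^2$ be the Sobolev space of those $f\in\cH$ for which $f',f''\in\cH$. Suppose $V$ is a bounded measurable function on $\R^+$ whose values are self-adjoint operators in $\ell^2(\mathbb N)$. The operator
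\begin{equation}\label{op}
H=-\partial^2_{rr}+V,\qquad \mathcal D(H)=\{f\in\cH^2: f(0)=0\},
\end{equation}
is self-adjoint, and we write $R_z:=(H-z)^{-1}$.

\begin{theorem}[Denisov \cite{den}]\label{t1}
If $\|V(r)\|\le\lambda(1+r)^{-\gamma}$ for some $\lambda>0$ and $\gamma>\frac23$, then $\R^+\subseteq\sigma_{\rm ac}(H)$.
\end{theorem}

We work with one fixed vector. Put $F_0(r):=(e^{-r},0,0,\ldots)$ and
\[
F:=c\bigl(F_0-R_i(-F_0''+VF_0-iF_0)\bigr).
\]
Then $F\in\cH^2$, $-F''+VF=iF$, and $F(0)=cF_0(0)\ne0$. We choose $c>0$ so that $\|F\|_{\cH}=1$. Let $\sigma_F$ be the spectral measure of $F$ and $\sigma_F'$ the density of its a.c. part. At no extra cost, we prove the following more general statement.

\begin{theorem}\label{t2}
Suppose $\|V(r)\|\le v(r)$ a.e., where $v:[0,\infty)\to[0,\infty)$ is nonincreasing and $\int_0^\infty v^{3/2}dr<\infty$. Then $\log\sigma_F'\in L^1_{\rm loc}(\R^+)$. In particular, $\sigma_F'>0$ a.e. on $\R^+$, and so $\R^+\subseteq\sigma_{\rm ac}(H)$.
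\end{theorem}

Theorem \ref{t1} is the case $v(r)=\lambda(1+r)^{-\gamma}$. \smallskip

For $z=E+i\epsilon\in\C^+$, define the Weyl solution $u(\cdot,z):=F+(z-i)R_zF\in\cH^2$. It satisfies
\begin{equation}\label{eq}
u''=(V-z)u,\qquad u(0,z)=F(0)\neq0 .
\end{equation}
Both $u$ and $u''=(V-z)u$ are analytic $\cH$-valued functions of $z$, so $u$ is analytic with values in $\cH^2$.

From now on, we fix a compact interval $I\subset\R^+$ and a smooth function $w\ge0$ supported in its interior, with $\int w\,dE=1$. On the rectangle $\Pi:=\{E+i\epsilon: E\in I,\ 0<\epsilon\le2\}$, equation \eqref{eq} gives
\begin{equation}\label{sob}
\|u(\cdot,z)\|_{\cH^2}\le C\|u(\cdot,z)\|_{\cH}\le C(1+\|R_zF\|_{\cH})\le C\epsilon^{-1}.
\end{equation}
The next lemma reduces Theorem \ref{t2} to a lower bound on the size of $u$.

\begin{lemma}\label{l1}
If
\begin{equation}\label{goal}
\liminf_{\epsilon\to0}\int_I\log\Bigl(\epsilon\|u(\cdot,E+i\epsilon)\|^2_{\cH^2}\Bigr)\,w(E)\,dE>-\infty,
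\end{equation}
then $\int_I|\log\sigma_F'|\,w\,dE<\infty$.
\end{lemma}

\begin{proof}
By the spectral theorem,
\[
P_\epsilon(E):=\epsilon\bigl(1+\|R_{E+i\epsilon}F\|_{\cH}^2\bigr)=\epsilon+\int\frac{\epsilon\,d\sigma_F(t)}{(t-E)^2+\epsilon^2}.
\]
Hence $\int P_\epsilon w\,dE\le\epsilon+\pi\max w$. Also, $P_\epsilon\to\pi\sigma_F'$ a.e. as $\epsilon\to0$, by Fatou's theorem on Poisson integrals of measures \cite[Section I.5]{gar}. From \eqref{sob} and \eqref{goal} we get $\int(\log P_\epsilon)w\,dE\ge-C$ for small $\epsilon$. Since $|\log t|\le t-\log t$ for all $t>0$, it follows that $\int|\log P_\epsilon|\,w\,dE\le C$ for small $\epsilon$. It remains to apply Fatou's lemma.
\end{proof}

\noindent{\bf Remark.} Here is the idea of the proof of \eqref{goal} when $v=(1+r)^{-\gamma}$, $\gamma<1$. We follow the average over $E$ of $\log\|p\|$, where $p$ is the amplitude of the outgoing part of $u$. When $r$ runs from $T$ to $2T$ with $\epsilon$ fixed, this average changes by $O(T^{1-2\gamma}/\epsilon+\epsilon T^{1-\gamma})$. When $r=T$ is fixed and $\epsilon$ is lowered, subharmonicity and the crude Gronwall bound $\log\|p\|=O(T^{1-\gamma})$ show that it drops by at most about $\epsilon T^{1-\gamma}$. The second loss is no larger than a term already present in the first, so nothing finer than Gronwall's inequality is needed. For $\epsilon=T^{-\gamma/2}$, all the losses are $O(T^{1-3\gamma/2})$, and they are summable over dyadic $T$ if $\gamma>\frac23$. \smallskip

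\noindent{\bf Some previous results.} The scalar theory is surveyed in \cite{dkis}, and the use of entropy to detect a.c. spectrum goes back to \cite{dk,ks}. Subharmonic functions were applied to multidimensional and operator-valued problems in \cite{imrn,pen,cr,saf}. Sum rules for block Jacobi operators with infinite-dimensional blocks are proved in \cite{mis}. They concern Hilbert--Schmidt perturbations, whereas our $V(r)$ need not be compact.

The closest work is \cite{den}, and we take the overall plan from it: factor out $e^{ikr}$ with $k=\sqrt z$, use subharmonicity of the logarithm of the norm, and let $\Im k$ decrease as $r$ grows. Our Lemma \ref{l3} is a pointwise counterpart of its estimate in the ``zone of perfect control''. The proof in \cite{den} truncates $V$ at dyadic radii and compares consecutive truncations by Combes--Thomas bounds. It then runs two inductions on shrinking intervals, one for upper and one for lower bounds, each based on estimates of harmonic measure in thin domains. The truncation is removed by semicontinuity of the entropy.

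None of these steps is needed here, for two reasons. First, inequality \eqref{key} below lets us estimate the Weyl solution of the full operator directly. Second, as the Remark explains, a crude bound suffices for lowering $\Im z$. The remaining ingredients are classical: the splitting into $u'\pm iku$, Weyl's identity for $\Im\langle u',u\rangle$, and convexity of the means of subharmonic functions. No result of \cite{den} is used. \smallskip

\noindent{\bf Motivation.} As explained in \cite{den}, the operator \eqref{op} models $-\Delta+V$ in spherical coordinates when the high angular modes are discarded. The norm $\|V(r)\|$ then plays the role of the maximum of $|V|$ over a sphere. If only the mean square of $V$ over spheres is assumed to be integrable in $r$, the spectrum of $-\Delta+V$ can be pure point in every dimension $d\ge2$, as Becker and Yang \cite{by} recently showed. \smallskip

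\noindent{\bf Structure of the paper.} Section 2 derives two differential inequalities from \eqref{eq}. Section 3 combines them to prove Theorem \ref{t2}. Two elementary facts about subharmonic functions are checked in the Appendix. \bigskip

\noindent{\bf Notation} \smallskip

$\bullet$ $\R^+=(0,\infty)$. We always write $z=E+i\epsilon\in\C^+$ and $k=\sqrt z=x+iy$ with $x,y>0$. Thus $\epsilon=2xy$. On $\Pi$, we have $\sqrt{\min I}\le x\le|k|\le C$, so $y$ is comparable to $\epsilon$.

$\bullet$ $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2(\mathbb N)$, linear in the first argument. The symbol $\|\cdot\|$ without a subscript is the corresponding vector or operator norm.

$\bullet$ $\|f\|_{\cH^2}:=\|f\|_{\cH}+\|f''\|_{\cH}$. This norm controls $\|f'\|_{\cH}$ and $\sup_r(\|f(r)\|+\|f'(r)\|)$. If $f\in\cH^2$, then $f(r)$ and $f'(r)$ tend to zero as $r\to\infty$.

$\bullet$ Constants $C,C_1,C_2$ are positive and may depend on $I,w,v,F$, but not on $r,n,z$. The value of $C$ may vary from line to line.

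\section{Two differential inequalities for the amplitude}

Assume the hypotheses of Theorem \ref{t2}. Define
\[
\psi:=e^{-ikr}u,\qquad p:=\psi'+2ik\psi=e^{-ikr}(u'+iku),\qquad s(r,z):=\log\|p(r,z)\|.
\]
In these terms, the equation $u''=(V-k^2)u$ reads
\begin{equation}\label{peq}
p'=V\psi .
\end{equation}

\begin{lemma}\label{l2}
For all $z\in\C^+$ and $r\ge0$, we have $p(r,z)\ne0$ and
\begin{equation}\label{key}
x\|\psi\|\le\|p\| .
\end{equation}
The function $s$ is locally Lipschitz in $r$, and for a.e. $r$
\begin{equation}\label{crude}
|\partial_rs|\le v(r)/x .
\end{equation}
\end{lemma}

\begin{proof}
Since $V=V^*$, equation \eqref{eq} gives $\partial_r\Im\langle u',u\rangle=-\epsilon\|u\|^2\le0$. As $\langle u',u\rangle$ tends to zero at infinity, $\Im\langle u',u\rangle\ge0$ for all $r$. Therefore
\[
\|p\|\,\|\psi\|\ge\Im\langle p,\psi\rangle=e^{2yr}\bigl(\Im\langle u',u\rangle+x\|u\|^2\bigr)\ge x\|\psi\|^2,
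\]
which is \eqref{key}. In particular, $\|p(0,z)\|\ge x\|F(0)\|>0$. By \eqref{peq} and \eqref{key}, $\|p'\|\le x^{-1}v\|p\|$. Gronwall's inequality now shows that $p$ never vanishes, and \eqref{crude} follows.
\end{proof}

When $v(r)\ll y\ll1$, the self-adjointness of $V$ gives a better bound.

\begin{lemma}\label{l3}
For all $z\in\C^+$ and a.e. $r$,
\begin{equation}\label{fine}
|\partial_rs|\le\frac1{x^2}\Bigl(\frac{v(r)^2}{y}+2y\,v(r)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $v(r)>xy$, this follows from \eqref{crude}. Suppose $v(r)\le xy$. Since $v$ is nonincreasing, \eqref{key} and \eqref{crude} give
\[
x\|\psi(\rho)\|\le\|p(\rho)\|\le e^{y(\rho-r)}\|p(r)\|,\qquad\rho\ge r .
\]
By \eqref{peq}, the function $e^{2ik\rho}\psi'(\rho)=e^{ik\rho}(u'-iku)(\rho)$ has derivative $e^{2ik\rho}V\psi$, and it tends to zero at infinity. Hence
\[
\|\psi'(r)\|=\Bigl\|\int_r^\infty e^{2ik(\rho-r)}V(\rho)\psi(\rho)\,d\rho\Bigr\|
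\le\frac{v(r)\|p(r)\|}{x}\int_r^\infty e^{-y(\rho-r)}d\rho=\frac{v(r)}{xy}\|p(r)\| .
\]
Because $\langle V\psi,\psi\rangle$ is real and $\Re(2ik)=-2y$, we have
\[
\|p\|^2\,\partial_rs=\Re\langle p',p\rangle=\Re\langle V\psi,\psi'+2ik\psi\rangle=\Re\langle V\psi,\psi'\rangle-2y\langle V\psi,\psi\rangle .
\]
Inserting \eqref{key} and the bound on $\psi'$ gives \eqref{fine}.
\end{proof}

Let us restrict these estimates to $\Pi$. There, \eqref{key} and \eqref{sob} give $C^{-1}\le\|p(0,z)\|\le C\epsilon^{-1}$, so $|s(0,z)|\le C\epsilon^{-1/2}$. With $M(r):=\int_0^rv\,d\rho$, the two lemmas thus yield
\begin{equation}\label{two}
|s(r,z)|\le C\bigl(M(r)+\epsilon^{-1/2}\bigr),\qquad
|\partial_rs(r,z)|\le C\Bigl(\frac{v(r)^2}{\epsilon}+\epsilon\,v(r)\Bigr),\qquad z\in\Pi .
\end{equation}

\section{Descent to the real line and the proof of the main theorem}

Adding $(1+r)^{-1}$ to $v$ preserves the hypotheses of Theorem \ref{t2}, so we may assume that $v(r)\ge(1+r)^{-1}$. Set
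\[
J(r,\epsilon):=\int_Is(r,E+i\epsilon)\,w(E)\,dE,\qquad \epsilon_n:=\sqrt{v(n)/v(0)},\quad n=0,1,2,\ldots
\]
The sequence $\epsilon_n$ is positive and nonincreasing, and $\epsilon_0=1$.

\begin{lemma}\label{l4}
We have $J(r,\epsilon)\ge-C$ whenever $n\le r\le n+1$ and $0<\epsilon\le\epsilon_n$.
\end{lemma}

\begin{proof}
For fixed $r$, the function $p(r,\cdot)$ is analytic in $\C^+$ and has no zeros. So $s(r,\cdot)$ is smooth and subharmonic by Lemma \ref{la}(a). Apply Lemma \ref{la}(b) on $I\times[\epsilon,\epsilon+1]\subset\Pi$, using the first bound in \eqref{two}. This gives
\[
\partial_\epsilon J(r,\epsilon)\le C_1\bigl(M(r)+\epsilon^{-1/2}\bigr),\qquad0<\epsilon\le1 .
\]
In other words, the function
\[
K(r,\epsilon):=J(r,\epsilon)-C_1\bigl(\epsilon M(r)+2\sqrt\epsilon\bigr)
\]
is nonincreasing in $\epsilon\in(0,1]$. Since $M'=v$, the second bound in \eqref{two} shows that for $n\le r\le n+1$
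\[
|K(r,\epsilon_n)-K(n,\epsilon_n)|\le C\Bigl(\frac{v(n)^2}{\epsilon_n}+\epsilon_nv(n)\Bigr)= C_2\,v(n)^{3/2}.
\]
Together, these two facts give
\begin{equation}\label{step}
K(r,\epsilon)\ge K(r,\epsilon_n)\ge K(n,\epsilon_n)-C_2\,v(n)^{3/2},\qquad n\le r\le n+1,\quad0<\epsilon\le\epsilon_n .
\end{equation}
In particular, $K(n+1,\epsilon_{n+1})\ge K(n,\epsilon_n)-C_2v(n)^{3/2}$. By induction, for $r$ and $\epsilon$ as in \eqref{step},
\[
J(r,\epsilon)\ge K(r,\epsilon)\ge K(0,1)-C_2\sum_{j=0}^\infty v(j)^{3/2}.
\]
The series converges because $v$ is nonincreasing and belongs to $L^{3/2}(\R^+)$.
\end{proof}

{\it Proof of Theorem \ref{t2}.} Let $0<\epsilon\le(2v(0))^{-1}$; note that $\epsilon<1$. For every integer $0\le n\le1/\epsilon$, we have
\[
\epsilon_n^2\ge\frac1{v(0)(1+n)}\ge\frac{\epsilon}{2v(0)}\ge\epsilon^2 .
\]
So Lemma \ref{l4} gives $J(r,\epsilon)\ge-C$ for all $r\in[0,1/\epsilon]$. For these $r$ and for $E\in I$, we also have $yr\le C$, and therefore $\|p\|=e^{yr}\|u'+iku\|\le C(\|u'\|+\|u\|)$. By Jensen's inequality,
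\[
2\epsilon\int_0^{1/\epsilon}s(r,z)\,dr\le\log\Bigl(\epsilon\int_0^{1/\epsilon}\|p(r,z)\|^2dr\Bigr)\le C+\log\Bigl(\epsilon\|u(\cdot,z)\|_{\cH^2}^2\Bigr).
\]
Multiply by $w(E)$ and integrate in $E$. The left-hand side becomes $2\epsilon\int_0^{1/\epsilon}J(r,\epsilon)\,dr\ge-C$, and this proves \eqref{goal}. By Lemma \ref{l1}, $\int_I|\log\sigma_F'|\,w\,dE<\infty$. Since $I$ and $w$ are arbitrary, $\log\sigma_F'\in L^1_{\rm loc}(\R^+)$. \qed

\section{Appendix: two facts about subharmonic functions}

Both statements are standard. The second is a local form of the convexity of integral means.

\begin{lemma}\label{la}
{\rm(a)} If $f$ is an analytic $\ell^2(\mathbb N)$-valued function without zeros, then $\log\|f\|$ is smooth and subharmonic.

{\rm(b)} Let $h$ be smooth and subharmonic near the rectangle $I\times[a,a+1]$, and let $|h|\le L$ on this rectangle. Then $g(\epsilon):=\int_Ih(E+i\epsilon)w(E)\,dE$ satisfies
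\[
g'(a)\le\bigl(2+\tfrac12\|w''\|_{L^1}\bigr)L .
\]
\end{lemma}

\begin{proof}
(a) The function $\|f\|^2$ is smooth and positive. Differentiation and the Cauchy--Schwarz inequality give
\[
\Delta\log\|f\|=2\,\frac{\|f\|^2\|\partial_zf\|^2-|\langle\partial_zf,f\rangle|^2}{\|f\|^4}\ge0 .
\]
(b) Using $\Delta h\ge0$ and integrating by parts twice, we get
\[
g''=\int_I(\partial_\epsilon^2h)\,w\,dE\ge-\int_I(\partial_E^2h)\,w\,dE=-\int_Ih\,w''\,dE\ge-L\|w''\|_{L^1}
\]
on $[a,a+1]$. Since $|g|\le L$, Taylor's formula yields $2L\ge g(a+1)-g(a)\ge g'(a)-\frac12L\|w''\|_{L^1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{by} S. Becker, M. Yang, Lenses make many points: pure point spectrum disproves Simon's $L^2$ conjecture, arXiv:2610.31637.

\bibitem{dk} P. Deift, R. Killip, On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, Comm. Math. Phys. 203 (1999), 341--347.

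\bibitem{imrn} S. A. Denisov, Absolutely continuous spectrum of multidimensional Schr\"odinger operator, Int. Math. Res. Not. (2004); arXiv:math/0408376.

\bibitem{pen} S. A. Denisov, Schr\"odinger operators and associated hyperbolic pencils, arXiv:0908.3682.

\bibitem{den} S. A. Denisov, Spatial asymptotics of Green's function and applications, arXiv preprint, March 2021.

\bibitem{cr} S. A. Denisov, Subharmonic functions in scattering theory, C. R. Math. Acad. Sci. Paris 359 (2021), no. 6, 757--762.

\bibitem{dkis} S. A. Denisov, A. Kiselev, Spectral properties of Schr\"odinger operators with decaying potentials, arXiv:math/0509668.

\bibitem{gar} J. B. Garnett, Bounded analytic functions, Graduate Texts in Mathematics 236, Springer, 2007.

\bibitem{ks} R. Killip, B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, Ann. of Math. (2) 158 (2003), 253--321.

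\bibitem{kls} A. Kiselev, Y. Last, B. Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, Comm. Math. Phys. 194 (1998), 1--45.

\bibitem{mis} B. Missaoui, Killip--Simon sum rules at infinite spectral multiplicity, arXiv:2612.15714.

\bibitem{saf} O. Safronov, Absolutely continuous spectrum of a one-parametric family of Schr\"odinger operators, arXiv:1106.1712.

\end{thebibliography}

\end{document}
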